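\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\cube}[1]{\{\pm1\}^{#1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\AC}{\mathsf{AC}^0}
\newcommand{\Pairs}{\mathcal{P}}
\newcommand{\Sinp}{\bar S_{\mathrm{inp}}}
\newcommand{\Scln}{\bar S_{\mathrm{cln}}}
\newcommand{\Sref}{S_{\mathrm{ref}}}
\newcommand{\pup}{p_{\mathrm{up}}}
\newcommand{\pdown}{p_{\mathrm{down}}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\pr}{\mathbb{P}}
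\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\hinge}{hinge}

\title{Learning Constant-Depth Circuits with Contamination,\\ Without Outlier Removal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klivans, Stavropoulos, and Vasilyan showed that constant-depth circuits can be learned under the uniform distribution, in quasipolynomial time and to error $2\eta+\eps$, when an adversary replaces an $\eta$ fraction of the examples. Their proof and its successors rest on iterative outlier removal. We give a short proof in which no example is removed.

The algorithm minimizes one convex loss and chooses a threshold. It fits one polynomial to the positive examples and another to the negative examples, and penalizes their disagreement on fresh uniform points. The analysis completes a square and applies Hoeffding's inequality twice. The only fact about circuits that it needs is the Fourier concentration already used for learning without noise.
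\end{abstract}

\section{Introduction}

Linial, Mansour, and Nisan \cite{LMN93} proved that an $\AC$ circuit is close to a polynomial of polylogarithmic degree, and deduced that such circuits can be learned from uniform examples in quasipolynomial time. Kalai, Klivans, Mansour, and Servedio \cite{KKMS08} showed that polynomial regression continues to work when the labels are corrupted. Klivans, Stavropoulos, and Vasilyan \cite{KSV24} then handled corruption of the points themselves, in the following ``nasty noise'' model of \cite{BEK02}.

\begin{definition}[Contaminated samples]\label{def:model}
Fix a target $f:\cube d\to\cube{}$ and a rate $\eta\in(0,1)$. Let $\Scln$ consist of $N$ examples $(\x,f(\x))$, with the points $\x$ independent and uniform in $\cube d$. An adversary inspects $\Scln$ and replaces $\lfloor\eta N\rfloor$ examples of its choice by arbitrary elements of $\cube d\times\cube{}$. The result $\Sinp$ is an \emph{$\eta$-contaminated sample}, and the learner sees only $\Sinp$. The \emph{error} of a hypothesis $h:\cube d\to\cube{}$ is $\pr[h(\x)\ne f(\x)]$ for uniform $\x$.
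\end{definition}

We give a new proof of the main theorem of \cite{KSV24}.

\begin{theorem}\label{thm:main}
Let $s,\ell,d\in\mathbb N$ and $\eps,\delta\in(0,1)$. There is an algorithm that, given an $\eta$-contaminated sample whose target is an $\AC$ circuit of size $s$ and depth $\ell$, outputs with probability at least $1-\delta$ a hypothesis of error at most $2\eta+\eps$. It works for every $\eta$ and does not need to know $\eta$. Its running time and sample complexity are $d^{O(k)}\log(1/\delta)$, where $k=(\log s)^{O(\ell)}\log(1/\eps)$.
\end{theorem}

The hypothesis is a deterministic polynomial threshold function, and the proof gives $k=O(\log s)^{\ell-1}\log(1/\eps)$. For deterministic hypotheses the factor $2$ cannot be improved in general \cite{BEK02}.

The proofs of this theorem that we know of all filter the sample. In \cite{KSV24}, a sequence of linear programs finds non-negative polynomials that are too large on the sample, and the points responsible are deleted. One must show that a suitable cutoff exists in every round and that no more clean than corrupted points are lost. Hypercontractivity and Braverman's sandwiching polynomials \cite{Bra10} then allow regression on the points that remain. Klivans, Stavropoulos, Tian, and Vasilyan \cite{KSTV25} strengthened the filter so that ordinary $\ell_2$ approximators suffice, which already gives the sharper exponent above. Blanc \cite{Bla26} showed that randomized hypotheses can reach error $\eta+\eps$, and Klivans, Stavropoulos, Tikhonov, and Vasilyan \cite{KSTV26} achieved this efficiently by running a weighted filter in each round of an online learner. We do not reprove that stronger guarantee. Our contribution is a proof of Theorem~\ref{thm:main} that needs no filter, no hypercontractivity, and no sandwiching.

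\paragraph{Proof Overview.}
Let $q$ be a low-degree approximator of $f$. Plain regression breaks down because the adversary can insert points where $|q|$ is huge. However, the hinge loss of a positive example is large only when the polynomial is very negative, and that of a negative example only when it is very positive. So for each label it is enough to have an approximator that is bounded on \emph{one} side, and squaring provides these:
\[
p_+=\tfrac12(1+q)^2-1\ \ge\ -1,
\qquad\qquad
p_-=1-\tfrac12(1-q)^2\ \le\ 1 .
\]
Both agree with $q$ wherever $q=\pm1$, so both approximate $f$. If we score positive examples with $p_+$ and negative examples with $p_-$, then no inserted example costs more than a flipped label would.

The algorithm therefore searches for a pair of polynomials. To exclude the useless pair $p_+=1$, $p_-=-1$, it also charges for $|p_+-p_-|$ on uniform points that it draws itself. The optimal loss is at most $\eta+O(\eps)$ (Section~\ref{sec:fit}). Thresholding does not increase the loss, and restoring the deleted clean examples costs one more $\eta$ (Section~\ref{sec:round}).

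Several ingredients are borrowed. Choosing a threshold by averaging comes from \cite{KKMS08}, and the uniform reference sample is used in \cite{KSV24}. Reliable learning treats the two labels with separate classifiers \cite{KKM12}, and Kanade and Thaler \cite{KT14} combine hinge loss with one-sided approximators in that setting. The observation that $q^2-1$ is small in $\ell_1$ is central to \cite{KSTV25}. Lee, Mehrotra, and Zampetakis use $(1+q)^2/4$ as a non-negative approximator \cite{LMZ26}, and use constrained polynomial regression to learn from positive and unlabeled examples \cite{LMZ25}. The step that appears to be new is to couple two one-sided fits through the reference sample, so that outliers can be left in place.

\section{Notation}

Samples are multisets, and a bar marks a labeled sample. Unless stated otherwise, $\E$ and $\pr$ refer to a uniform $\x\in\cube d$. Every $g:\cube d\to\mathbb R$ has an expansion $g=\sum_{I\subseteq[d]}\hat g(I)\x^I$, where $\x^I=\prod_{i\in I}x_i$ and $\hat g(I)=\E[g(\x)\x^I]$. In particular, $|\hat g(I)|\le\E|g|$, and $\sum_I\hat g(I)^2=\E[g^2]$ by Parseval's identity.

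For a degree bound $k\ge1$, let $n$ be the number of monomials of degree at most $k$, so that $d+1\le n\le(d+1)^k$. A degree-$k$ \emph{polynomial threshold function} (PTF) is the sign of a polynomial of degree at most $k$, with $\sign(0)=1$. We write $\hinge(a)=\max\{0,1-a\}$. For a pair of functions $p=(p_+,p_-)$ and a label $y\in\cube{}$, the function $p_y$ is $p_+$ if $y=1$ and $p_-$ if $y=-1$. In asymptotic bounds we take $d\ge2$, $s\ge4$, and $\eps,\delta\le1/2$.

\section{Fitting Two Polynomials}\label{sec:fit}

Let $\gamma\in(0,1)$ be an accuracy parameter, and fix the sample size
\begin{equation}\label{eq:N}
N=\bigl\lceil 16\,n^2\gamma^{-2}\ln(2/\delta)\bigr\rceil .
\end{equation}
The learner draws a set $\Sref$ of $N$ independent uniform points. Let $\Pairs$ be the set of pairs $p=(p_+,p_-)$ of polynomials of degree at most $k$ with all coefficients in $[-2,2]$. We minimize over $\Pairs$ the convex loss
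\[
L(p)=\frac1{2N}\sum_{(\x,y)\in\Sinp}\hinge\bigl(y\,p_y(\x)\bigr)
+\frac1{2N}\sum_{\z\in\Sref}\bigl|p_+(\z)-p_-(\z)\bigr| .
\]
Its counterpart for a pair $h=(h_+,h_-)$ of $\cube{}$-valued functions and a labeled sample $\bar S$ is
\[
M(h;\bar S)=\frac1N\,\#\bigl\{(\x,y)\in\bar S: h_y(\x)\ne y\bigr\}
+\frac1N\,\#\bigl\{\z\in\Sref: h_+(\z)\ne h_-(\z)\bigr\}.
\]
Algorithm~\ref{alg:main} is the complete learner. The following lemma shows that the adversary cannot force a large loss.

\begin{lemma}[A pair with small loss]\label{lem:fit}
Suppose that $\sum_{|I|>r}\hat f(I)^2\le\gamma^2$ and $k=2r$. With probability at least $1-\delta/2$ over $\Scln$ and $\Sref$, every $\eta$-contamination $\Sinp$ of $\Scln$ satisfies $\min_{p\in\Pairs}L(p)\le\eta+4\gamma$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Regression with one polynomial per label}\label{alg:main}
\KwIn{Degree $k$, accuracy $\gamma$, and a sample $\Sinp$ of size $N$.}
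Draw $N$ independent uniform points $\Sref$\;
Find $p\in\Pairs$ with $L(p)\le\min_{\Pairs}L+\gamma$\;
Choose $t\in[-1,1]$ minimizing $M(h^t;\Sinp)$, where $h^t_y(\x)=\sign(p_y(\x)-t)$\;
\Return{$h^t_+$}\;
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Let $q=\sum_{|I|\le r}\hat f(I)\x^I$, so that $\E[(q-f)^2]\le\gamma^2$ and $\E[q^2]\le1$. For $y\in\cube{}$, set
\[
p_y=q+\frac y2\,(q^2-1).
\]
These polynomials have degree at most $k$. The coefficients of $q$ lie in $[-1,1]$, and those of $q^2-1$ are at most $\E|q^2-1|\le2$ in absolute value. Hence $p\in\Pairs$. Completing the square gives, for \emph{every} point $\x$ and label $y$,
\begin{equation}\label{eq:square}
1-y\,p_y(\x)=2-\tfrac12\bigl(1+y\,q(\x)\bigr)^2\le2 .
\end{equation}
Thus the inserted examples contribute at most $2\eta N/(2N)=\eta$ to $L(p)$.

For the other terms, put $a=fq-1$, so that $|a|=|q-f|$, and let $w=2|a|+a^2\ge0$. If $y=f(\x)$, then \eqref{eq:square} reads $1-y\,p_y(\x)=-2a(\x)-a(\x)^2/2$, so the hinge loss of a clean example is at most $w(\x)$. Also $|p_+-p_-|=|q^2-1|=|2a+a^2|\le w$ everywhere. Therefore
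\begin{equation}\label{eq:w}
L(p)\le\eta+\frac1{2N}\Bigl(\sum_{(\x,y)\in\Scln}w(\x)+\sum_{\z\in\Sref}w(\z)\Bigr).
\end{equation}
The last term does not involve the adversary: it is the average of $w$ over $2N$ independent uniform points. By Cauchy--Schwarz, $\E[w]\le2\gamma+\gamma^2\le3\gamma$ and $|q|\le\sqrt n$. The latter gives $|a|\le2\sqrt n$, so $0\le w\le8n$. By Hoeffding's inequality, the average exceeds $4\gamma$ with probability at most $\exp(-N\gamma^2/(16n^2))\le\delta/2$.
\end{proof}

\section{Rounding to a Low-Error Hypothesis}\label{sec:round}

The hypothesis of Lemma~\ref{lem:fit} is supplied by Tal's sharp form of the Linial--Mansour--Nisan theorem.

\begin{theorem}[Fourier concentration of $\AC$ \cite{LMN93,Tal17}]\label{thm:tal}
There is an absolute constant $C\ge1$ with the following property. If $f:\cube d\to\cube{}$ is computed by an $\AC$ circuit of size $s$ and depth $\ell$, and $0<\gamma\le1/2$, then $\sum_{|I|>r}\hat f(I)^2\le\gamma^2$ for $r=\lceil C^\ell(\log_2 s)^{\ell-1}\log_2(1/\gamma)\rceil$.
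\end{theorem}

Two standard arguments take us from the loss $L$ to the error of the output.

\begin{lemma}[Rounding]\label{lem:round}
The threshold chosen by Algorithm~\ref{alg:main} satisfies $M(h^t;\Sinp)\le L(p)$.
\end{lemma}

\begin{proof}
Let $t$ be uniform in $[-1,1]$. For real $u,v$ and $y\in\cube{}$,
\[
\pr_t\bigl[\sign(u-t)\ne y\bigr]\le\tfrac12\hinge(yu),
\qquad
\pr_t\bigl[\sign(u-t)\ne\sign(v-t)\bigr]\le\tfrac12|u-v|,
\]
since the first event requires $t$ to lie between $u$ and $y$ with $yu\le1$, and the second requires $t$ to lie between $u$ and $v$. Summing over the two samples gives $\E_t[M(h^t;\Sinp)]\le L(p)$. The best $t$ does at least as well.
\end{proof}

\begin{lemma}[Generalization]\label{lem:gen}
With probability at least $1-\delta/2$ over $\Scln$ and $\Sref$, every pair $h$ of degree-$k$ PTFs satisfies $\pr[h_+(\x)\ne f(\x)]\le M(h;\Scln)+\gamma$.
\end{lemma}

\begin{proof}
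Fix $h$. If $h_+$ errs at $\x$, then either $h_{f(\x)}$ errs there or $h_+$ and $h_-$ disagree there. So the error of $h_+$ is at most
\[
\pr\bigl[h_{f(\x)}(\x)\ne f(\x)\bigr]+\pr\bigl[h_+(\x)\ne h_-(\x)\bigr],
\]
which is the expectation of $M(h;\Scln)$. Matching the $i$th clean example with the $i$th reference point writes $M(h;\Scln)$ as an average of $N$ independent variables in $[0,2]$. By Hoeffding's inequality, the claim fails for this $h$ with probability at most $e^{-N\gamma^2/2}\le(\delta/2)^{8n^2}$.

By Chow's theorem, a degree-$k$ PTF is determined by its $n$ Fourier coefficients of degree at most $k$ (see \cite[Chapter~5]{OD14}).\footnote{Write $g=\sign(u)$ with $\deg u\le k$, adding a small positive constant to $u$ so that it has no zeros on the cube. If a $\cube{}$-valued $g'$ shares these coefficients with $g$, then $\E[(g-g')u]=0$. But $(g-g')u\ge0$, with strict inequality wherever $g\ne g'$.} Each coefficient takes one of $2^d+1$ values, so there are at most $(2^d+1)^{2n}\le4^{n^2}$ pairs $h$. A union bound finishes the proof, since $4^{n^2}(\delta/2)^{8n^2}\le\delta/2$.
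\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with $\gamma=\eps/6$ and $k=2r$, where $r$ is given by Theorem~\ref{thm:tal} and $N$ by \eqref{eq:N}. With probability at least $1-\delta$, the conclusions of Lemmas~\ref{lem:fit} and~\ref{lem:gen} both hold. In that case,
\begin{align*}
\pr[h^t_+(\x)\ne f(\x)]
&\le M(h^t;\Scln)+\gamma &&\text{(Lemma~\ref{lem:gen})}\\
&\le M(h^t;\Sinp)+\eta+\gamma &&\text{(at most $\eta N$ examples were replaced)}\\
&\le L(p)+\eta+\gamma &&\text{(Lemma~\ref{lem:round})}\\
&\le 2\eta+6\gamma=2\eta+\eps &&\text{(line 2 and Lemma~\ref{lem:fit}).}
\end{align*}

It remains to bound the resources. Since $n\le(d+1)^k$ and $1/\gamma\le2^k$, we have $N=d^{O(k)}\log(1/\delta)$. Line 2 is a linear program, so time $\mathrm{poly}(N)$ is immediate. To get time linear in $\log(1/\delta)$, use projected subgradient descent. For a convex function with subgradients of norm at most $G$, on a compact convex set within distance $R$ of the starting point, $T$ steps give an $RG/\sqrt T$-approximate minimizer \cite[Theorem~3.2]{Bub15}. Here the set is the box $[-2,2]^{2n}$ and the subgradients of $L$ have entries in $[-1,1]$. Starting from the origin, we have $RG\le4n$, so $T=\lceil4n/\gamma\rceil^2$ steps suffice. Each takes $O(Nnd)$ arithmetic operations on $O(\log N)$-bit numbers.

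In line 3, the objective is a step function of $t$ that changes only at values of $p_+$ and $p_-$ on the two samples. At most $2^{d+1}$ of these values are distinct, so a search tree sorts them with $O(Nd)$ comparisons, and one sweep finds the best $t$. The total time is $N\cdot\mathrm{poly}(n,1/\gamma)=d^{O(k)}\log(1/\delta)$.
\end{proof}

\begin{remark}
Circuits entered only through Theorem~\ref{thm:tal}, so the proof applies to every class with low-degree $\ell_2$ approximators on the cube. It also recovers the general statement of \cite{KSV24} about $\ell_1$-sandwiching. Suppose that $\pdown\le f\le\pup$ pointwise, that both polynomials have degree at most $k$, and that $\E[\pup-\pdown]\le\gamma$. In the proof of Lemma~\ref{lem:fit}, take $p=(\pup,\pdown)$ and $w=\pup-\pdown$. The coefficients of $p_y$ are at most $\E|p_y|\le1+\gamma$ in absolute value, so $p\in\Pairs$. Since $y\,p_y\ge y f$, the hinge loss is $0$ on clean examples and at most $2$ on all others, which gives \eqref{eq:w}. The coefficients of $w$ are at most $\gamma$ in absolute value, so $0\le w\le n$, and the rest of the proof is unchanged.
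\end{remark}

\end{document}
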